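\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{On the Minimum Number of Edges in Graphs\\ Critical for Vertex Arboricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kostochka and Yancey determined the best linear lower bound on the number of edges in a color-critical graph. The corresponding problem for vertex arboricity has remained open.

We solve it for every sufficiently large number $k$ of forests. If the vertices of $G$ cannot be partitioned into $k$ induced forests, but those of every proper subgraph can, then $|E(G)|\ge (k+\frac12-\frac1{2k})(|V(G)|-1)+1$. Equality is attained for every order congruent to $1$ modulo $2k$ other than $1$. As a corollary, the same sharp bound holds for signed graphs that are critical for coloring with $2k$ colors.
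\end{abstract}

\section{Introduction}

Graphs in this paper may have parallel edges but no loops, and two parallel edges form a cycle. The \emph{vertex arboricity} of a graph, introduced by Chartrand, Kronk and Wall~\cite{CKW}, is the least number of induced forests that partition its vertex set. Fix an integer $k$. A graph is \emph{critical for $k$ forests} if its vertex arboricity exceeds $k$ while that of every proper subgraph does not. Such a graph has minimum degree at least $2k$, and hence at least $k$ edges per vertex. How many more must it have?

For the chromatic number, the analogous question goes back to Dirac and Gallai, and it was answered by Kostochka and Yancey. We state their theorem for an even number of colors. Throughout the paper,
\[
\alpha=k+\frac12-\frac1{2k}.
\]

\begin{theorem}[Kostochka, Yancey \cite{KY}]\label{KY}
Let $k\ge2$. If $G$ has no proper $2k$-coloring but every proper subgraph of $G$ has one, then $|E(G)|\ge\alpha(|V(G)|-1)+1$.
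\end{theorem}

Much less is known for forests. Kronk and Mitchem~\cite{KM} proved the analogue of Brooks' theorem. \v{S}krekovski~\cite{Skr} proved analogues of the bounds of Dirac and Gallai for simple graphs, which raise the trivial bound by $O(1/k)$ edges per vertex. Von Postel, Schweser and Stiebitz~\cite[Section~8]{PSS} studied the extremal function for all point partition numbers, of which vertex arboricity is the first case after the chromatic number. Their exact results concern graphs with few vertices. To our knowledge, the correct number of edges per vertex was not known for any $k\ge3$. We determine it for all large $k$.

\begin{theorem}\label{Main}
There exists $k_0$ such that the following holds for all $k\ge k_0$. If $G$ is critical for $k$ forests, then
\[
|E(G)|\ge\alpha(|V(G)|-1)+1.
\]
For every $m\ge1$, equality holds for some simple graph on $2km+1$ vertices.
\end{theorem}

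Thus the sparsity condition that guarantees a proper $2k$-coloring in Theorem~\ref{KY} in fact guarantees a partition into $k$ forests. Some restriction on $k$ is needed: an odd cycle with every edge doubled is critical for two forests and has only two edges per vertex. Our $k_0$ is very large, and we leave the range $3\le k<k_0$ open.

Theorem~\ref{Main} also settles the corresponding problem for signed graphs. Following Zaslavsky~\cite{Zas}, a \emph{$2k$-coloring} of a graph with signs $\varepsilon:E\to\{\pm1\}$ is a map $\phi:V\to\{\pm1,\dots,\pm k\}$ such that $\phi(u)\ne\varepsilon(e)\phi(v)$ for every edge $e=uv$. Schweser and Stiebitz~\cite{SS} proved a Gallai-type bound for critical signed graphs. See~\cite{Bra,BCKX} for bounds in the more general setting of correspondence coloring.

\begin{theorem}\label{Signed}
Let $k\ge k_0$. If a signed graph $G$ has no $2k$-coloring but every proper subgraph has one, then $|E(G)|\ge\alpha(|V(G)|-1)+1$. For every $m\ge1$, equality holds for some simple signed graph on $2km+1$ vertices.
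\end{theorem}

We use the potential method of Kostochka and Yancey. A central step in their proof shows that many edges can be added to a proper subgraph of a minimum counterexample without destroying its colorability. That step relies on the fact that the ends of an added edge receive different colors. With forests, the ends may instead lie in different trees of the same color. To profit from this outcome, we must remember the trees when we contract a color class. We therefore prove a theorem about more general objects.

\begin{definition}
A \emph{split graph} is a graph $G$ in which every vertex $v$ has a non-empty set of \emph{nodes over $v$}, and every edge $uv$ is assigned one node over $u$ and one node over $v$. Let $G^\circ$ denote the resulting graph on the nodes, which has the same edges as $G$. A set of vertices is \emph{acyclic} if the edges with both ends in that set form a forest in $G^\circ$. A \emph{coloring} of $G$ is a partition of $V(G)$ into at most $k$ acyclic sets. We say $G$ is \emph{critical} if it has no coloring but every proper subgraph has one.

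The \emph{nullity} $\eta(G)$ is the number of edges outside a maximal forest of $G^\circ$. The \emph{defect} $\delta(G)$ is the number of edges in a maximal forest of $G^\circ$ minus the number in a maximal forest of $G$.
\end{definition}

\begin{theorem}\label{Split}
Let $k$ be sufficiently large, and let $\beta=\alpha-1$ and $T=\lfloor k/1000\rfloor$. Let
\[
\rho(G)=\beta|V(G)|-\eta(G).
\]
If $G$ is a critical split graph with $\delta(G)\le 2T$, then $\rho(G)\le\beta-1$.
\end{theorem}

If $G$ is connected, then $\rho(G)=\alpha|V(G)|-|E(G)|+\delta(G)-1$. So the inequality in Theorem~\ref{Main} is the case of one node over each vertex. In general, $\rho$ is the potential of Kostochka and Yancey with a structural correction term. Such terms were used by Postle~\cite{Pos}, whose term counts disjoint cliques. The last part of our proof uses a random partial coloring in the manner of Molloy and Reed~\cite{MR}, combined with an ordering of the vertices as in the work of Kelly and Postle~\cite{KP}.

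The paper is organized as follows. Section~2 collects basic facts about split graphs. Section~3 describes the contraction of a colored set and derives Theorems~\ref{Main} and~\ref{Signed} from Theorem~\ref{Split}. In Section~4, we show that proper subsets of a minimum counterexample have large potential. In Section~5, we deduce that it contains nothing close to a large clique. In Section~6, we color it.

\section{Split Graphs}

Let $G$ be a split graph. For $S\subseteq V(G)$, let $E(S)$ be the set of edges with both ends in $S$. We write $\eta(S)$, $\delta(S)$ and $\rho(S)$ for the parameters of $G[S]$.

We regard an edge as the sum of its two nodes in the binary vector space with the nodes as a basis. For a set $F$ of edges, let $\spn F$ be its span and let $\eta(F)=|F|-\dim\spn F$. If $F$ and $F'$ are disjoint, then
\begin{equation}\label{dim}
\eta(F\cup F')=\eta(F)+\eta(F')+\dim(\spn F\cap\spn{F'}).
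\end{equation}
The quantity $\eta(F\cup F')-\eta(F)$ is the nullity of $F'$ in $G^\circ/F$. By~\eqref{dim}, it does not decrease when $F$ is enlarged to another set disjoint from $F'$. We refer to this as \emph{supermodularity}.

Sending each node to its vertex defines a linear \emph{projection}, and $\delta(G)$ is the dimension of the kernel of the projection on $\spn{E(G)}$. Hence taking a subgraph does not increase the defect.

Let $\sigma(S)$ be the number of nodes over $S$ minus $|S|$. Let $c(S)$ be the number of components of $G[S]^\circ$, and let $p(S)=\alpha|S|-|E(S)|$. Then
\begin{equation}\label{compare}
\rho(S)=p(S)+\sigma(S)-c(S)\qquad\text{and}\qquad 0\le\delta(S)\le\sigma(S).
\end{equation}
Moreover,
\begin{equation}\label{components}
c(S)=\sigma(S)-\delta(S)+1\quad\text{if $G[S]$ is connected.}
\end{equation}

We will use three operations on a split graph:
\begin{enumerate}
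\item adding an edge between two existing nodes over different vertices;
\item \emph{merging} two nodes over the same vertex;
\item adding a \emph{lock} between vertices $u$ and $v$, that is, a new node over each and two parallel edges between these nodes.
\end{enumerate}
Each operation increases the nullity of any vertex set by at most one. In each case, a coloring of the new split graph is a coloring of the old one. Merging does not increase the defect. A lock increases the defect by at most one and forces $u$ and $v$ to have different colors.

Let $\mu(u,v)$ be the minimum of $2$ and the number of edges between $u$ and $v$. We extend $\mu$ to sets by summation, and we put $d(v)=\mu(v,V(G)\setminus\{v\})$. If $S$ is acyclic and $\mu(v,S)\le1$, then $S\cup\{v\}$ is acyclic.

\begin{lemma}\label{Basic}
If $G$ is a critical split graph, then $|V(G)|>k$, every vertex has $d(v)\ge2k$, and every edge cut of $G$ has at least $k$ edges.
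\end{lemma}

\begin{proof}
The first assertion is clear. If $d(v)<2k$, then $v$ can be added to some class of a coloring of $G-v$. If a cut has fewer than $k$ edges, color its two sides separately. Each edge of the cut is monochromatic for exactly one of the $k$ cyclic shifts of the colors on one side. So some shift gives a coloring of $G$.
\end{proof}

\section{Contraction and Potential}

The following is the reduction of Kostochka and Yancey, adapted to split graphs.

\begin{definition}
Let $G$ be a critical split graph, let $\emptyset\ne R\subsetneq V(G)$, and let $\phi$ be a coloring of $G[R]$. Let $M$ be the set of monochromatic edges in $E(R)$. The \emph{trees} of $\phi$ are the components formed by $M$ on the nodes over $R$.

We obtain $G_\phi$ as follows. Delete $E(R)$ and replace each non-empty color class $i$ by one vertex $x_i$, whose nodes are the trees of color $i$. Then join every two vertices $x_i,x_j$ by two edges that have the same pair of nodes.
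\end{definition}

In a coloring of $G_\phi$, the vertices $x_i$ would have distinct colors. After permuting colors, such a coloring would combine with $\phi$ to color $G$. Hence $G_\phi$ has a critical subgraph $W$.

Let $X$ be the set of vertices $x_i$ in $W$, and let $R'=R\cup(V(W)\setminus X)$. Since $G$ is critical, $X\ne\emptyset$. Since $|V(W)|>k$, we have $R'\ne R$. Counting vertices and edges gives
\begin{equation}\label{extension}
p(R')\le p(R)+p(W)-|X|(\alpha+1-|X|).
\end{equation}
The subtracted term equals $\alpha$ when $|X|=1$. By concavity, it is at least $(3k-1)/2$ when $2\le|X|\le k$.

\begin{lemma}\label{Crude}
Suppose that the inequality in Theorem~\ref{Main} holds for graphs with at most $N$ vertices. Then every critical split graph $G$ with at most $N$ vertices, of any defect, satisfies $p(G)\le\alpha-1$.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$. A set inducing a forest in $G$ is acyclic, so the underlying graph has a subgraph that is critical for $k$ forests. Hence there is a set $R$ with $|R|>k$ and $p(R)\le\alpha-1$. Choose $R$ maximal. If $R\ne V(G)$, then $G_\phi$ has fewer vertices than $G$, so $p(W)\le\alpha-1$. By~\eqref{extension}, $p(R')\le p(R)-1$, contrary to the choice of $R$.
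\end{proof}

We now describe the extremal graphs. A \emph{diamond} is $K_{2k+1}$ minus an edge, and its \emph{tips} are the ends of the missing edge. Take vertices $z_0,\dots,z_m$ and $m$ otherwise disjoint diamonds, the $i$th with tips $z_{i-1}$ and $z_i$. Let $H_m$ be obtained by adding the edge $z_0z_m$. This is a well-known instance of the Haj\'os construction.

\begin{proposition}\label{Sharp}
The graph $H_m$ has $2km+1$ vertices and no proper $2k$-coloring. It satisfies $p(H_m)=\alpha-1$, and $p(H)>\alpha-1$ for every non-empty proper subgraph $H$.
\end{proposition}

\begin{proof}
In a proper $2k$-coloring of a diamond, the tips have the same color. This proves the first sentence.

The function $\alpha j-\binom j2$ is concave in $j$. It equals $\alpha$ at $j=1$ and $2k-1$ at $j=2k$. So every non-empty subgraph of a diamond has $p\ge\alpha$, with equality only for a single vertex and for the whole diamond. The quantity $p-\alpha$ is additive when two graphs are glued at a vertex. Therefore every non-empty subgraph of $H_m-z_0z_m$ has $p\ge\alpha$. Among those containing $z_0$ and $z_m$, only $H_m-z_0z_m$ itself attains equality.
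\end{proof}

\begin{proof}[Proof of Theorems~\ref{Main} and~\ref{Signed}, assuming Theorem~\ref{Split}]
We have seen that Theorem~\ref{Split} gives the inequality in Theorem~\ref{Main}. By that inequality and Proposition~\ref{Sharp}, every proper subgraph of $H_m$ has vertex arboricity at most $k$. Since forests are bipartite, $H_m$ does not. This proves Theorem~\ref{Main}.

A signed forest can be colored with $\{i,-i\}$. So a signed graph of vertex arboricity at most $k$ has a $2k$-coloring. In particular, $H_m$ with all edges positive attains equality in Theorem~\ref{Signed}.

We prove the inequality in Theorem~\ref{Signed} by induction on $|V(G)|$. By Theorem~\ref{Main}, there is a set $R$ with $|R|>k$ and $p(R)\le\alpha-1$. Choose $R$ maximal and suppose that $R\ne V(G)$. Color $G[R]$, and switch at the vertices with negative colors so that all colors are positive. Delete $E(R)$, identify each color class to a vertex, and join every two of these vertices by one positive and one negative edge.

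In a $2k$-coloring of the new signed graph, these vertices would have colors of distinct absolute values. After a signed permutation of the colors, this would yield a $2k$-coloring of $G$. So the new signed graph has a minimal non-colorable subgraph $W$, and $p(W)\le\alpha-1$ by induction. Now~\eqref{extension} holds as before and contradicts the maximality of $R$.
\end{proof}

\section{Subsets of a Minimum Counterexample}

From now on, $k$ is sufficiently large and $G$ is a counterexample to Theorem~\ref{Split}. We choose $G$ with $|V(G)|$ minimum and, subject to that, with $\delta(G)$ minimum. Write $V=V(G)$ and $E=E(G)$.

Merging two nodes in different components of $G^\circ$ changes no cycles. As $G$ is connected, we may thus assume that $G^\circ$ is connected. By~\eqref{components},
\[
\sigma(V)=\delta(G)\le2T.
\]
The minimality of $G$ gives the following statement.
\begin{itemize}
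\item[$(*)$] A split graph has a coloring if it has fewer than $|V|$ vertices, its defect is at most $2T$, and all its sets of at least two vertices satisfy $\rho>\beta-1$.
\end{itemize}

\begin{lemma}\label{Gap}
If $S\subsetneq V$ and $|S|\ge2$, then $\rho(S)>\beta+T$.
\end{lemma}

\begin{proof}
A single vertex has $\rho=\beta$, and $\rho$ is additive over components. So it suffices to consider connected sets. Let $R$ minimize $\rho$ among the connected proper subsets with at least two vertices, and suppose that $\rho(R)\le\beta+T$. Let $U=V\setminus R$. A \emph{boundary edge} is an edge between $R$ and $U$, and its \emph{foot} is its end in $R$.

\begin{claim}\label{Gain}
For every coloring $\phi$ of $G[R]$, there is a color $i$ with the following property. Let $M$ be the set of monochromatic edges in $E(R)$. Let $B$ consist of $E(U)$ and the boundary edges whose foot has color $i$, and let
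\[
\ell=\eta(G)-\eta(E(R)\cup B).
\]
If $Y$ is a subspace of $\spn{E(R)}\cap\spn B$ with $Y\cap\spn M=0$ and $\dim Y\le\delta(R)$, then
\[
\rho(G)\le\rho(R)-1-\ell-\dim Y.
\]
\end{claim}

\begin{proof}
Take $W$, $X$ and $R'$ as in Section~3. We first check that $p(W)\le\alpha-1$. If $\delta(G)>0$, then Lemma~\ref{Crude} applies with $N=|V|$, by the choice of $G$. Suppose that $\delta(G)=0$. Then $G$ is an ordinary critical graph, so no three of its edges are parallel. A set of between $2$ and $k$ vertices therefore has $p\ge(3k-1)/2$. Hence $|R|>k$, and Lemma~\ref{Crude} applies with $N=|V|-1$.

By~\eqref{compare} and~\eqref{components}, we have $p(R)\le\rho(R)+1$ and $\rho(R')\le p(R')+2T-1$. If $|X|\ge2$, then~\eqref{extension} gives
\[
\rho(R')\le\rho(R)-k/2+2T<\rho(R)-T-1.
\]
As $R'$ is connected, the choice of $R$ forces $R'=V$. But then $\rho(G)<\beta-1$, a contradiction. So $X=\{x_i\}$ for some color $i$.

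Now let $Y$ be given. Choose $M'$ maximal such that $M\subseteq M'\subseteq E(R)$ and $Y\cap\spn{M'}=0$. Then $\spn{E(R)}=\spn{M'}\oplus Y$. Hence $M'$ forms $c(R)+\dim Y$ components on the nodes over $R$.

Let $H$ be the split graph on $U\cup\{x_i\}$ with edge set $B$, in which these components are the nodes over $x_i$. It contains a split graph obtained from $W$ by merging nodes, so it has no coloring. By~\eqref{compare} and~\eqref{components},
\[
\delta(H)\le\sigma(U)+c(R)+\dim Y-1=\sigma(V)-\delta(R)+\dim Y\le2T.
\]
As $H$ has fewer vertices than $G$, it has a critical subgraph $H'$ with $\rho(H')\le\beta-1$. Since $G$ is critical, $H'$ contains $x_i$.

Let $R''=R\cup(V(H')\setminus\{x_i\})$. By supermodularity,
\[
\eta(H')=\eta(M'\cup E(H'))-\eta(M')\le\eta(R'')-\eta(R).
\]
Thus $\rho(R'')\le\rho(R)+\rho(H')-\beta\le\rho(R)-1$, and so $R''=V$. Finally, by~\eqref{dim},
\begin{align*}
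\eta(H')\le\eta(H)&=\eta(B)+\dim(\spn{M'}\cap\spn B)\\
&\le\eta(B)+\dim(\spn{E(R)}\cap\spn B)-\dim Y\\
&=\eta(G)-\eta(R)-\ell-\dim Y.
\end{align*}
Since $\eta(H')\ge\beta|U|+1$, the claim follows.
\end{proof}

Taking $Y=0$ shows that $\rho(G)\le\rho(R)-1$, and hence that $\rho(R)>\beta$. It follows that every proper subset with at least two vertices, connected or not, has $\rho\ge\rho(R)$. Let $t$ be the integer with
\[
\beta+t-1<\rho(R)\le\beta+t.
\]
Then $1\le t\le T$.

We will modify $G[R]$ into a split graph $R^+$ on $R$ of defect at most $2T$, increasing the nullity of each vertex set by at most $t$. By $(*)$, $R^+$ has a coloring $\phi$, which is also a coloring of $G[R]$. We then use the notation of Claim~\ref{Gain} for $\phi$. It suffices to find a permitted subspace $Y$ such that
\begin{equation}\label{goal}
\ell+\dim Y\ge t,
\end{equation}
for then $\rho(G)\le\beta-1$.

Choose a maximal forest of $G^\circ$ with as few boundary edges as possible. Call a boundary edge \emph{free} if it is not in this forest. Deleting a set of free edges lowers the nullity by the size of the set. So $\ell$ is at least the number of free edges whose foot does not have color $i$.

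Let $U_1$ be a component of $G[U]$. By~\eqref{components}, the forest has at most $c(R)+c(U_1)-1\le2T+1$ edges between $R$ and $U_1$. By Lemma~\ref{Basic}, at least $k-2T-1\ge10T$ free edges end in $U_1$.

\medskip
\noindent\textbf{Case 1.} \emph{For some component $U_1$ of $G[U]$, every vertex of $R$ is the foot of fewer than $t$ free edges ending in $U_1$.}

In this case, we consider only the free edges ending in $U_1$. Let $w(y)$ be the number of them with foot $y$.

Suppose that $A\subseteq R$ is a set of feet with $w(A)\ge3t$. List it as $y_1,y_2,\dots$ in non-increasing order of $w$. Add a lock between $y_{2j-1}$ and $y_{2j}$ for each $j\le\min\{t,\lfloor|A|/2\rfloor\}$. One end of each lock does not have color $i$, so $\ell\ge\sum_jw(y_{2j})$. If there are $t$ locks, this sum is at least $t$. Otherwise it is at least $(w(A)-w(y_1))/2\ge t$. So~\eqref{goal} holds with $Y=0$, provided that the defect of $R^+$ is at most $2T$.

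If $\delta(R)\le T$, we may take $A$ to be the set of all feet. So assume that $\delta(R)>T$. Take a maximal family of disjoint pairs of free edges such that the two edges of each pair have different feet and end in the same component of $G[U_1]^\circ$.

Suppose that there are fewer than $3T$ pairs. The unpaired edges ending in any one component of $G[U_1]^\circ$ have a common foot. So the set $A$ of feet of unpaired edges has $|A|\le\sigma(U)+1$ and $w(A)\ge3t$. The construction above then uses at most $\sigma(U)$ locks. The defect of $R^+$ is at most $\delta(R)+\sigma(U)\le2T$, as required.

So there are at least $3T$ pairs. The \emph{link} of a pair is a new edge joining the two nodes over $R$ at which the pair ends. Since $c(R)\le2T+1$, we can choose a set $\Lambda$ of links with $\eta(E(R)\cup\Lambda)=\eta(R)+t$. Let $R^+$ be $G[R]$ with these links added. Its defect is at most $\sigma(R)$. By supermodularity, the nullity of each vertex set has increased by at most $t$.

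Let $\Lambda_0$ consist of the links in $\Lambda$ with both ends of color $i$. Their vectors lie in $\spn B$, and $M\cup\Lambda_0$ is a forest. Put $Y=\spn{E(R)}\cap\spn{\Lambda_0}$. Then $Y\cap\spn M=0$ and, by~\eqref{dim},
\[
t-|\Lambda\setminus\Lambda_0|\le\dim Y\le t<\delta(R).
\]
Also $\ell\ge|\Lambda\setminus\Lambda_0|$, so~\eqref{goal} holds.

\medskip
\noindent\textbf{Case 2.} \emph{For every component of $G[U]$, some vertex of $R$ is the foot of at least $t$ free edges ending in that component.}

Choose one such vertex for each component and call it the \emph{center} of the component. For a center $x$, let $S_x$ consist of $x$ and the components with center $x$. The sets $S_x$ are disjoint, connected and proper. Let $E_1=\bigcup_xE(S_x)$, and let $E_2$ be the set of the remaining boundary edges. For $F\subseteq E_1$ and $\Lambda\subseteq E_2$, put
\[
\tau(F,\Lambda)=\eta(E(R)\cup F\cup\Lambda)-\eta(R)-\eta(F).
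\]
We have
\[
\rho(R)-1\ge\rho(G)=\rho(R)+\sum_x(\rho(S_x)-\beta)-\tau(E_1,E_2).
\]
Since $\rho(S_x)\ge\rho(R)>\beta+t-1$, it follows that $\tau(E_1,E_2)>t$.

Starting from empty sets, add the edges of $E_1$ to $F$ one at a time, and then add the edges of $E_2$ to $\Lambda$ one at a time. Each step increases $\tau$ by $0$ or $1$. Stop as soon as $\tau(F,\Lambda)=t$.

If some center does not have color $i$, then $\ell\ge t$ and we are done. So in each construction below we may assume that all centers have color $i$, and hence that $E_1\subseteq B$. We also note that
\begin{equation}\label{kernel}
\dim(\spn{E(R)}\cap\spn{E_1})\le\delta(R).
\end{equation}
Indeed, a vector in this intersection is supported on the nodes over the centers, and it has even weight over each center. So it lies in the kernel of the projection.

First suppose that $\Lambda=\emptyset$ or $\delta(R)>T$. Let $R^+$ have edge set $E(R)\cup\Lambda$, with the nodes of $G^\circ/F$. Here a node arising from $S_x$ is placed over $x$, and when $\Lambda=\emptyset$ we discard the nodes that arise only from $U$. No loops are created, since the foot of an edge of $E_2$ is not the center of the component in which it ends.

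If $\Lambda=\emptyset$, then $R^+$ arises from $G[R]$ by merging nodes. Otherwise $F=E_1$, and there are $c(S_x)\le\sigma(S_x)+1$ nodes over each center $x$. In both cases $\delta(R^+)\le\sigma(V)\le2T$. By supermodularity, the nullity of each vertex set has increased by at most $\tau(F,\Lambda)=t$.

Let $\Lambda_0=\Lambda\cap B$ and $Y=\spn{E(R)}\cap\spn{F\cup\Lambda_0}$. The edges of $M\cup\Lambda_0$ are monochromatic in $R^+$, so they form a forest in $G^\circ/F$. Hence $Y\cap\spn M=0$ and $\eta(F\cup\Lambda_0)=\eta(F)$. By~\eqref{dim}, $\dim Y=\tau(F,\Lambda_0)\le t$. This is at most $\delta(R)$, either by~\eqref{kernel} or because $\delta(R)>T$. By supermodularity, $\ell\ge\tau(F,\Lambda)-\tau(F,\Lambda_0)$. So~\eqref{goal} holds.

Finally, suppose that $\Lambda\ne\emptyset$ and $\delta(R)\le T$. Let $t_1=\tau(E_1,\emptyset)$, so that $t_1<t$. Deleting $E_2$ lowers $\eta(G)$ by $\tau(E_1,E_2)-t_1>t-t_1$. So there is a set $\Lambda'\subseteq E_2$ of $t-t_1$ edges whose deletion lowers $\eta(G)$ by $t-t_1$.

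Obtain $R^+$ from $G[R]$ in two steps. First merge any nodes that are connected by edges of $E_1$. Then, for each edge of $\Lambda'$, add a lock between its foot and the center of the component in which it ends. The defect of $R^+$ is at most $\delta(R)+t\le2T$. The nullity of each vertex set has increased by at most $t_1+(t-t_1)$.

Because of the locks, $\Lambda'\cap B=\emptyset$, and so $\ell\ge t-t_1$. The space $Y=\spn{E(R)}\cap\spn{E_1}$ has dimension $t_1$, which is at most $\delta(R)$ by~\eqref{kernel}. It meets $\spn M$ trivially, because $M$ is a forest in $G^\circ/E_1$. So~\eqref{goal} holds again.
\end{proof}

\section{Dense Sets in a Minimum Counterexample}

Let $L=k^{1/100}$ and $\ex(v)=d(v)-2k\ge0$. Constants implicit in $O(\cdot)$ do not depend on $k$ or $G$. The next lemma excludes sets that resemble $K_{2k}$, or $K_k$ with doubled edges. It holds for any fixed choice of the constants in its hypotheses.

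\begin{lemma}\label{NoClique}
There do not exist $s\in\{1,2\}$ and $C\subseteq V$ such that
\begin{enumerate}
\item $|C|\ge2k/s-O(L)$,
\item all but $O(kL)$ pairs $u,v\in C$ have $\mu(u,v)\ge s$, and
\item $\ex(v)\le k/100$ for all $v\in C$, and $\sum_{v\in C}\ex(v)=O(kL)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $s$ and $C$ exist. Summing $d(v)$ over $C$ shows that $|C|\le2k/s+O(L)$. Call a pair in $C$ \emph{deficient} if it has $\mu<s$. Remove from $C$ the $O(L)$ vertices that lie in more than $k/100$ deficient pairs. For $v\in C$, let
\[
\out(v)=d(v)-\sum_{u\in C\setminus\{v\}}\min\{\mu(u,v),s\}.
\]
Then $\out(v)\le k/25$ and $\sum_{v\in C}\out(v)=O(kL)$. Both bounds persist if another $O(L)$ vertices are removed from $C$.

Given a coloring of $G-C$, we say that $v\in C$ \emph{sees} the colors of its neighbors outside $C$. A color is \emph{popular} if at least $k/10$ vertices of $C$ see it. There is an integer $P=O(L)$ such that no coloring of $G-C$ has more than $P$ popular colors.

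\begin{claim}\label{Finish}
Let $I$ be a set of $O(L)$ colors that includes all popular colors. Suppose that the coloring has been extended to $O(L)$ vertices of $C$, using colors in $I$, and that at most $2(k-|I|)/s$ vertices remain. Then $G$ has a coloring.
\end{claim}

\begin{proof}
Let $n'$ vertices remain. Choose $\lceil sn'/2\rceil$ colors outside $I$, and divide the remaining vertices as evenly as possible into $2/s$ groups. We match each group in turn into the chosen colors. A vertex may not receive a color that it sees. When $s=1$, a vertex $v$ of the second group also may not receive the color of a vertex $u$ of the first group with $\mu(u,v)=2$.

Both sides of each matching problem have size $k-O(L)$, and every vertex and every color is excluded from fewer than $k/4$ partners. So the matchings exist by Hall's theorem.
\end{proof}

Let $J=2P+\max\{0,|C|-2k/s\}$, and suppose that there are $J$ disjoint deficient pairs. If $s=1$, enlarge them to disjoint triples, adding to each pair a vertex that has $\mu\le1$ with both of its members. In either case we have $J$ disjoint acyclic sets of size $2/s+1$. Color $G-C$, and give each of these sets its own unpopular color that none of its members sees. Now Claim~\ref{Finish} applies, a contradiction.

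So after removing at most $2J$ vertices, we may assume that $C$ has no deficient pairs.

Call $v\in C$ \emph{typical} if $\out(v)\le L^3$. All but $O(k/L^2)$ vertices of $C$ are typical. For $h\notin C$, let $g(h)$ be the largest $g\in\{0,1,2\}$ such that fewer than $k/L^2$ typical vertices $v$ have $\mu(v,h)<g$. Then at least $k/L^2$ typical vertices have $\mu(v,h)\le g(h)$.

Call $h$ a \emph{hub} if $g(h)\ge s$. There are $O(L)$ hubs. Let $S$ consist of $C$ and the hubs, and let $\gamma$ be the sum of $g(h)$ over the hubs. Whether or not $S=V$, we have $\rho(S)>\beta-1$. So by~\eqref{compare},
\begin{equation}\label{plarge}
p(S)>\alpha-1-2T.
\end{equation}
On the other hand, $|E(S)|\ge s\binom{|C|}2+\gamma|C|-O(k/L)$.

If $s=2$, this gives $p(S)\le|S|(\alpha+1-|S|)+O(k/L)$. By~\eqref{plarge}, $|S|\le k$, that is, $2|C|+\gamma\le2k$. If $s=1$, then with $n'=|C|+\gamma$ it gives
\[
p(S)\le\tfrac12n'(2k+2-n')-\alpha(n'-|S|)+O(k/L).
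\]
By~\eqref{plarge}, either $n'\le2k$ or $n'=|S|=2k+1$. We call this last case \emph{exceptional}. In all other cases, $s|C|+\gamma\le2k$.

\begin{claim}\label{Triple}
In the exceptional case, there is an acyclic triple $Q$ such that either $Q\subseteq C$, or $Q$ consists of two typical vertices and a hub $h_0$ that sends between one and eight edges to them.
\end{claim}

\begin{proof}
By~\eqref{plarge}, $|E(S)|<\binom{2k+1}2+2T$. Only $O(k/L)$ pairs in $S$ are non-adjacent. So at most $3T$ pairs in $S$ have $\mu\ne1$, and fewer than $T/2$ pairs are joined by eight or more edges. In particular, some typical vertex $w$ is joined by exactly one edge to every other vertex of $S$.

Let $a$ be the number of pairs $z,z'\in S\setminus\{w\}$ for which $\{w,z,z'\}$ is acyclic. For every other pair, this triple spans a cycle of $G^\circ$ that uses an edge between $z$ and $z'$. These cycles are linearly independent. Hence $\eta(S)\ge\binom{2k}2-a$, that is, $\rho(S)\le\beta-1+a$.

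If $S=V$, then $a\ge1$. Use one color on an acyclic triple. The other $2k-2$ vertices can be divided into pairs with $\mu\le1$, which gives a coloring of $G$.

So $S\ne V$, and $a>T$ by Lemma~\ref{Gap}. Only $O(k/L)$ pairs consist of two hubs, or of a hub and a vertex of $C$ that is not typical. Discard these pairs and the pairs joined by eight or more edges. Any one of the $a$ pairs that remains gives the required triple.
\end{proof}

Select each typical vertex independently with probability $L^6/k$. Only $O(kL)$ vertices outside $C$ have a neighbor in $C$. So by the Chernoff bound, there is a set $Z$ of at least $L^4/2$ and at most $O(L^6)$ typical vertices with the following property: for every $h\notin C$, at least $L^4/2$ vertices $v\in Z$ have $\mu(v,h)\le g(h)$. If $h_0$ is defined, add the two typical vertices of $Q$ to $Z$.

Let $N$ be the set of neighbors of $Z$ outside $C$, so that $|N|=O(L^9)$. In $G-C$, join every two vertices of $N$ by two edges with the same pair of existing nodes. If $h_0$ is defined, also merge the nodes over $h_0$ that have edges to $Q\cap C$. We have performed fewer than $T$ operations and created no nodes. By Lemma~\ref{Gap} and $(*)$, the result has a coloring. In this coloring of $G-C$, the vertices of $N$ have distinct colors, and the nodes that we merged lie in different trees.

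In the exceptional case, we first color $Q$. If $Q\subseteq C$, we give it an unpopular color that none of its members sees. Otherwise we give the color of $h_0$ to both vertices of $Q\cap C$. This creates no monochromatic cycle: $Q$ is acyclic, $h_0$ is the only neighbor of $Q\cap C$ outside $C$ with that color, and the relevant nodes of $h_0$ lie in different trees.

Now consider in turn each popular color $i$ not used on $Q$. At most one vertex $h\in N$ has color $i$. If $h$ exists and is a hub, give color $i$ to $(2-g(h))/s$ uncolored vertices of $Z$. Otherwise give it to $2/s$ uncolored vertices of $Z$. We choose vertices $v$ with $\mu(v,h)\le g(h)$ if $h$ exists, and when we choose two, we require $\mu\le1$ between them. This is possible since there are at least $L^4/2$ candidates. In each case the class of color $i$ remains acyclic.

Let $I$ consist of the popular colors together with the color of $Q$, if there is one. We have colored at least $(2|I|-\gamma)/s$ vertices of $C$, and at least one more than this in the exceptional case. So at most $2(k-|I|)/s$ vertices remain, and Claim~\ref{Finish} gives a coloring of $G$, a contradiction.
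\end{proof}

\section{Random Coloring}

We now complete the proof of Theorem~\ref{Split}. Since $\rho(G)>\beta-1$, it follows from~\eqref{compare} that $|E|<\alpha|V|$. Hence $\ex(V)<|V|$, where $\ex$ is extended to sets by summation.

Choose $R\subseteq V$ to minimize
\[
\mu(R,V\setminus R)+2000|R|-1000\ex(R).
\]
This expression is zero for $R=\emptyset$ and positive for $R=V$. So $U=V\setminus R$ is non-empty. Comparing $R$ with $R\cup Q$, we find that every $Q\subseteq U$ satisfies
\begin{equation}\label{closed}
\mu(Q,R)+1000\ex(Q)\le\mu(Q,U\setminus Q)+2000|Q|.
\end{equation}
In particular, $\ex(v)\le k/400$ for all $v\in U$.

For $v\in U$, let $\omega(v)=\ex(v)+\mu(v,R)$. Both $d(v)$ and $\omega(v)$ are at most $3k$. Call $v$ \emph{good} if
\[
\omega(v)\le30L\qquad\text{and}\qquad\sum_{u\in U\setminus\{v\}}\mu(u,v)\,\omega(u)\le30kL.
\]

\begin{lemma}\label{Order}
There is an ordering $v_1,v_2,\dots$ of $U$ in which every $v_j$ is good or satisfies $\mu(v_j,\{v_1,\dots,v_{j-1}\})\ge2\ex(v_j)+L$.
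\end{lemma}

\begin{proof}
Let $Q\ne\emptyset$ be the set of vertices not yet listed. Suppose that $\mu(v,U\setminus Q)<2\ex(v)+L$ for all $v\in Q$. By~\eqref{closed},
\[
\mu(Q,R)+998\ex(Q)\le(L+2000)|Q|.
\]
So both $\sum_{v\in Q}\omega(v)$ and $\mu(Q,U\setminus Q)$ are at most $2L|Q|$. Hence
\[
\sum_{v\in Q}\ \sum_{u\in U\setminus\{v\}}\mu(u,v)\,\omega(u)\le3k\sum_{u\in Q}\omega(u)+3k\,\mu(Q,U\setminus Q)\le12kL|Q|.
\]
Since $\frac2{30}+\frac{12}{30}<1$, some vertex of $Q$ is good, and we may list it next.
\end{proof}

Let $v$ be good. Let $N$ be the set of its neighbors $u\in U$ with $\omega(u)\le k/10$. A \emph{saving set} for $v$ is a pair or triple $Q\subseteq N$ that induces a forest in the graph $G$ and has $\mu(v,Q)\ge3$. Put $c_0=10^9$.

\begin{lemma}\label{Saving}
Every good vertex has at least $c_0kL$ saving pairs or at least $c_0k^2L$ saving triples.
\end{lemma}

\begin{proof}
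Suppose that this fails for $v$. For $j\in\{1,2\}$, let $N_j=\{u\in N:\mu(u,v)=j\}$. Since $v$ is good, $|N_1|+2|N_2|=2k+O(L)$, and every subset of $N$ satisfies condition~3 of Lemma~\ref{NoClique}. Call $u\in N$ \emph{light} if $\ex(u)\le3000L$. All but at most $k/100$ vertices of $N$ are light.

First suppose that $|N_2|\ge200c_0L$. If $u\in N_2$ lies in $a$ saving pairs, then $d(u)\ge2(|N|-1-a)$. Some $u\in N_2$ has $a\le k/100$. So $|N|\le1.02k$, and hence $|N_2|\ge0.97k$. It follows that some light $u\in N_2$ has $a=O(L)$. So $|N|\le k+O(L)$ and $|N_2|\ge k-O(L)$. Every pair in $N_2$ with $\mu\le1$ is saving, so $N_2$ contradicts Lemma~\ref{NoClique} with $s=2$.

Therefore $|N_1|=2k+O(L)$. For $u\in N_1$ and $j\in\{0,1,2\}$, let
\[
A_j(u)=\{z\in N_1\setminus\{u\}:\mu(u,z)=j\}.
\]
As $|A_1(u)|+2|A_2(u)|\le d(u)$, we have
\begin{equation}\label{balance}
|A_2(u)|\le|A_0(u)|+\ex(u)+O(L).
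\end{equation}
Call $u$ \emph{loose} if $|A_0(u)|\ge k/5$.

Suppose that at least $k/10$ vertices are loose. Then some light loose vertex $u$ lies in $O(kL)$ saving triples. The triple $\{u,y,z\}$ is saving whenever $y\in A_0(u)$, $z\in A_0(u)\cup A_1(u)$ and $\mu(y,z)\le1$. So only $O(kL)$ pairs in $A_0(u)$ have $\mu\le1$. Moreover, some light $y\in A_0(u)$ has $\mu(y,z)=2$ for all but $O(L)$ vertices $z\in A_0(u)\cup A_1(u)$. Hence $|A_0(u)|+|A_1(u)|\le k+O(L)$, and so $|A_2(u)|\ge k-O(L)$. By~\eqref{balance}, $|A_0(u)|\ge k-O(L)$. Thus $A_0(u)$ contradicts Lemma~\ref{NoClique} with $s=2$.

So fewer than $k/10$ vertices are loose. Every $u\in N_1$ has $|A_2(u)|\le1.01k$. If $u$ is not loose, then $|A_2(u)|\le0.21k$ by~\eqref{balance}. So a non-adjacent pair in $N_1$ with at most one loose member lies in at least $k/2$ saving triples. Hence there are $O(kL)$ such pairs. Each loose vertex lies in at least $k/10$ of them, so only $O(L)$ vertices are loose. Now the other vertices of $N_1$ contradict Lemma~\ref{NoClique} with $s=1$.
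\end{proof}

Fix a coloring of $G[R]$. We extend it at random in $k$ rounds. Let $\theta=1/(100k)$. In round $i$, every vertex of $U$ that has not been selected before is \emph{selected} independently with probability $\theta$. Consider the subgraph of $G$ induced by the vertices selected in this round. A component of it receives color $i$ if it is a tree and has no neighbor of color $i$ in $R$. The other components remain uncolored.

All color classes remain acyclic. The outcome is determined by independent random variables, one for each vertex of $U$, and each vertex is selected with probability at most $1/100$.

We define a bad event for each vertex of $U$. If $v_j$ is not good, its bad event is that the selected vertices account for at least half of $\mu(v_j,\{v_1,\dots,v_{j-1}\})$. By the Chernoff bound and Lemma~\ref{Order}, this has probability $e^{-\Omega(L)}$.

Now let $v$ be good. By Lemma~\ref{Saving}, for some $r\in\{2,3\}$ it has a family $\mathcal F$ of at least $c_0k^{r-1}L$ saving sets of size $r$. Call round $i$ \emph{successful} for $v$ if there is a set $Q\in\mathcal F$ such that
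\begin{enumerate}
\item among the vertices of $U$ adjacent to $v$ or to a vertex of $Q$, precisely those of $Q$ are selected in round $i$, and
\item no vertex of $Q$ has a neighbor of color $i$ in $R$.
\end{enumerate}
In that case, all of $Q$ receives color $i$. The bad event for $v$ is that at most $30L$ rounds are successful.

Let $\pi_i$ be the probability that round $i$ is successful, given the earlier rounds. Condition~1 defines disjoint events for different sets $Q$. If no vertex of $Q$ has been selected yet, then its event has probability at least $\theta^r(1-\theta)^{12k}\ge\theta^r/2$. Each $Q$ satisfies condition~2 for at least $0.7k$ colors. So if at least half the members of $\mathcal F$ never have a vertex selected, then
\[
\sum_i\pi_i\ge\frac{|\mathcal F|}2\cdot0.7k\cdot\frac{\theta^r}2\ge100L.
\]
Each vertex lies in at most $5|\mathcal F|/(c_0L)$ members of $\mathcal F$. The sum of these counts over the selected vertices has expectation at most $3|\mathcal F|/100$. By the Chernoff bound, it follows that $\sum_i\pi_i\ge100L$ with probability $1-e^{-\Omega(L)}$.

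Let $\xi$ be the number of successful rounds. Conditioning on one round at a time gives
\[
\mathbb E\exp\Big(-\xi+(1-e^{-1})\sum_i\pi_i\Big)\le1.
\]
By Markov's inequality, the probability that $\xi\le30L$ and $\sum_i\pi_i\ge100L$ is at most $e^{-30L}$. So this bad event also has probability $e^{-\Omega(L)}$.

The bad event for a vertex depends only on the vertices within distance two of it in $G[U]$, and $G[U]$ has maximum degree at most $3k$ once parallel edges are ignored. So each bad event is mutually independent of all but $O(k^4)$ others. By the Lov\'asz Local Lemma, there is an outcome in which no bad event occurs.

Finally, color the remaining vertices greedily, in the reverse of the ordering from Lemma~\ref{Order}. Suppose that we cannot color $v$. Then $\mu(v,S)\ge2$ for each of the $k$ color classes $S$.

If $v$ is good, then $\mu(v,S)\ge3$ for more than $30L\ge\ex(v)$ classes $S$. If $v$ is not good, then its uncolored neighbors contribute more than $\ex(v)$ to $d(v)$. In both cases $d(v)>2k+\ex(v)$, which is false. So $G$ has a coloring. This contradiction proves Theorem~\ref{Split}.\qed

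\end{document}
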